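\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\PIIn}[1]{\mathrm{P}_{\mathrm{II}}^{(#1)}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corl}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Rational solutions of the non-stationary $\PIIn{n}$ hierarchy]{On rational solutions of the non-stationary $\PIIn{n}$ hierarchy and the distribution of their poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"acklund transformations of the non-stationary second Painlev\'e hierarchy $\PIIn{n}$ generate its rational solutions, which are expressed via Yablonskii--Vorobiev-type polynomials $u_m^{(n)}$. We find their behaviour as $m\to\infty$ for every $n$ and all complex values of the rescaled times. The rescaled roots converge to a compact set in the Hausdorff metric. Their limiting density is given by an integral over a hyperelliptic curve, and outside the limit set the rational solutions converge to an algebraic function. For fixed times the limit set is a star-shaped Jordan domain bounded by $4n+2$ explicit analytic arcs. This solves the boundary problem left open by Balogh, Bertola and Bothner.
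\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The second Painlev\'e equation $w''=2w^3+zw+\alpha_1$ has a rational solution exactly when $\alpha_1$ is an integer. These solutions form the orbit of $w=0$ under an affine Weyl group of B\"acklund transformations, and their poles are the roots of the Yablonskii--Vorobiev polynomials.

The same holds for \textit{the non-stationary second Painlev\'e hierarchy}
\begin{equation}\label{hier}
\PIIn{n}:\qquad \Big(\frac{d}{dz}+2w\Big)\sum_{l=1}^n t_l\,\mathcal L_l[w'-w^2]=zw+\alpha_n,\qquad t_n=1,
\end{equation}
where $\mathcal L_0=\frac12$, $\mathcal L_{l+1}[U]'=(\partial_z^3+4U\partial_z+2U')\mathcal L_l[U]$ and $\mathcal L_{l+1}[0]=0$. I.~Bobrova \cite{Bob} constructed the affine Weyl group of \eqref{hier} and described the orbit of $w=0$ as follows (see also \cite[Theorem 1.1]{BBB}). Put
\begin{equation}\label{tau}
\theta(\la)=z\la-\sum_{l=1}^n\frac{4^l t_l}{2l+1}\la^{2l+1},\qquad e^{\theta}=\sum_{k\ge0}h_k\la^k,\qquad \tau_m[\theta]=\Wr_z(h_1,h_3,\dots,h_{2m-1}).
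\end{equation}
As a function of $z$, the determinant $\tau_m$ is a constant multiple of \textit{the Yablonskii--Vorobiev-type polynomial} $u_m^{(n)}$, which is monic of degree $d_m=m(m+1)/2$. The rational solution with $\alpha_n=m$ satisfies
\begin{equation}\label{wm}
w_m^{(n)}=\big(\ln(\tau_{m-1}/\tau_m)\big)',\qquad \big(w_m^{(n)}\big)^2=-\big(\ln(\tau_{m-1}\tau_m)\big)''.
\end{equation}

These formulas do not tell us where the poles are. Plots in \cite{CM,BBB,Bob} show very regular patterns. For $n=1$ they were explained by R.~Buckingham and P.~Miller \cite{BM} and by M.~Bertola and T.~Bothner \cite{BB}: the rescaled roots fill a curvilinear triangle with a density given by elliptic integrals.

For $n\ge2$ the strongest asymptotic result known to us is due to F.~Balogh, M.~Bertola and T.~Bothner \cite{BBB}. It concerns the stationary case $t_1=\dots=t_{n-1}=0$ and confines the rescaled roots to a compact set, whose boundary consists of some branches of an explicit real-analytic locus. The authors point out that they cannot decide which branches these are, nor whether the $2n+1$ apparent vertices lie on the boundary. The distribution inside the set and the non-stationary case were also left open. The recent paper \cite{WZ} concerns the simplicity and arrangement of the roots when $n$ is large compared with $m$.

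In this paper we settle these questions for all $n$. From now on $q=2n+1$, and $t_n$ in \eqref{tau} is arbitrary. Thus $\theta$ ranges over the set $\mathcal P$ of non-zero odd polynomials of degree at most $q$, and $\tau_m[\theta(a\la)]=a^{d_m}\tau_m[\theta]$. Let $\theta_{x,s}$ be the polynomial \eqref{tau} with $z=x$ and $t_l=s_l$. We fix a sequence $s(m)\to s\in\C^n\setminus\{0\}$ and study
\[
T_m(x)=\tau_m\big[m\,\theta_{x,s(m)}\big].
\]
When $s_n(m)=1$, this is a constant multiple of $u_m^{(n)}$ in the variables
\begin{equation}\label{scal}
z=m^{2n/q}x,\qquad t_l=m^{2(n-l)/q}s_l(m).
\end{equation}

In Section \ref{sec:curves} we attach a polynomial $N(\xi)$ to every $\theta\in\mathcal P$, by means of a uniquely solvable free boundary problem. It satisfies $N(0)=1$ and $\sqrt{N(\la^2)}/\la=\theta'(\la)+O(\la^{-2})$ at infinity, and all periods of $\sqrt{N(\la^2)}\,d\la/\la$ are imaginary. Let $D$ be the monic square-free polynomial whose roots are the roots of $N$ of odd multiplicity. We define \textit{the genus} $g$ by $\deg D=2g+1$. For $\theta=\theta_{x,s}$ we write $N_x$, $D_x$, $g(x)$ and put
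\[
\Delta_s=\overline{\{x\in\C:\ g(x)\ge1\}}.
\]

\begin{thm}\label{thm:roots}
The set $\Delta_s$ is compact, and the root sets of $T_m$ converge to it in the Hausdorff metric. The normalized root counting measures converge weakly to a probability measure with bounded density with respect to the area $dA$. This density vanishes where $g(x)=0$. Where $g(x)\ge1$ it equals
\begin{equation}\label{dens}
\frac{4}{I(x)},\qquad I(x)=\min\Big\{\int_\C\frac{|Q(\xi)|^2}{|D_x(\xi)|}\,dA(\xi):\ Q\text{ is monic of degree }g(x)-1\Big\}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:sol}
Let $s_n(m)=1$. In the variables \eqref{scal}, the pole sets of $w_m^{(n)}$ converge to $\Delta_s$. On $\C\setminus\Delta_s$ the functions $m^{-1/q}w_m^{(n)}$ converge locally uniformly to the solution $w(x)$ of
\begin{equation}\label{alg}
\sum_{l=1}^n(-1)^l\binom{2l}{l}s_l\,w^{2l+1}=xw+1
\end{equation}
for which $D_x(\xi)=\xi+w^2$.
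\end{thm}

If the times are fixed, then $s=(0,\dots,0,1)$, and we write $\Delta$ for $\Delta_s$. We determine this set completely. Define a real number $x_*$ and a polynomial $\Pi$ by
\begin{equation}\label{Pi}
x_*^{q}=(-1)^n q\Big(\frac{q}{2n}\Big)^{2n}\binom{2n}{n},\qquad
\Pi(y)=\sum_{j=1}^n\kappa_jy^j,\qquad \kappa_j=\prod_{i=0}^{j-1}\frac{2n-2i}{2n-2i-1}.
\end{equation}
Write $x=x_*\rho e^{i\vartheta}$ and consider the equations
\begin{equation}\label{ck}
c^q=(x/x_*)^q(qc-2n),\qquad k=1-\frac{qc}{2n},\qquad 1+k\,\Pi(y)=0.
\end{equation}
In the sector $0<\vartheta\le\pi/q$, let $c(x)$ be the branch which tends to $2n/q$ at infinity. Let $y_1(x)$ be the continuation of the root which is positive for $\vartheta=0$, $\rho>1$, and put $r_1=\sqrt{1-y_1}$ with $\Re r_1>0$.

\begin{thm}\label{thm:star}
For every $\vartheta\in(0,\pi/q]$ the equation
\[
\Re\big(c\,r_1-\artanh r_1\big)=0
\]
has exactly one solution $\rho=\rho_1(\vartheta)$. The function $\rho_1$ is real-analytic and strictly decreasing, and $\rho_1(0):=\lim_{\vartheta\to0}\rho_1(\vartheta)=1$. Moreover,
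\[
\Delta=\big\{x_*\rho\,e^{i(\vartheta+2\pi j/q)}:\ j\in\mathbb Z,\ |\vartheta|\le\pi/q,\ 0\le\rho\le\rho_1(|\vartheta|)\big\}.
\]
Thus $\Delta$ is a closed star-shaped Jordan domain, and its points of largest modulus are the vertices $x_*e^{2\pi ij/q}$. For $n\ge2$ it has a re-entrant corner between any two adjacent vertices.
\end{thm}

It was observed in \cite{Bob} that for large times the root patterns resemble those of lower members. Theorem \ref{thm:roots} allows $s_n=0$, so homogeneity gives a precise form of this observation.

\begin{corl}
Let $1\le l<n$ and $|t_l|\,m^{-2(n-l)/q}\to\infty$, and let the other times among $t_1,\dots,t_{n-1}$ vanish. Then the roots of $u_m^{(n)}$, divided by $(m^{2l}t_l)^{1/(2l+1)}$, have the limit set and the limiting density of the $l$-th stationary member.
\end{corl}

\begin{rem}[about the method]
We replace the Riemann--Hilbert analysis of \cite{BM,BB,BBB} by potential theory, and several ingredients are borrowed. The subharmonicity argument for three functions with zero sum is due to A.~Eremenko and M.~Sodin \cite{ES}. Passing from a differential equation to an algebraic equation for a Cauchy transform is the method of \cite{BR}. Our limit objects are segregated configurations in the sense of \cite{CTV}, or harmonic maps to a tree. Subharmonicity of the distance between such maps and their relation to quadratic differentials are well known \cite{GS,GW}. Other constructions of curves with imaginary periods are given in \cite{Ber,EO}.
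\end{rem}

The paper is organized as follows. In Section \ref{sec:pade} we connect the determinants \eqref{tau} with Pad\'e approximants, and in Section \ref{sec:curves} we find the limit of these approximants. In Section \ref{sec:log} we deduce the asymptotics of $\tau_m'/\tau_m$. Theorems \ref{thm:roots} and \ref{thm:sol} are proved in Section \ref{sec:dist}, and Theorem \ref{thm:star} in Section \ref{sec:star}. Appendix \ref{app} contains an elementary lemma.

\section{Polynomial $\tau$-functions and Pad\'e approximants}\label{sec:pade}

The diagonal Pad\'e approximants of the exponential function are ratios of Bessel polynomials. This is the case $\theta=z\la$ of the following construction. For $\theta\in\mathcal P$ with $\tau_m[\theta]\ne0$ put
\[
\psi(\la)=\frac{\Wr_z(h_1,h_3,\dots,h_{2m-1},e^{\theta})}{\tau_m}=e^{\theta(\la)}p(\la),\qquad p(\la)=\prod_{i=1}^m(\la-\la_i),
\]
\[
f_-(\la)=\psi(\la),\qquad f_+(\la)=-\psi(-\la),\qquad f_0=-f_+-f_-.
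\]
Up to sign, any two of the $f_j$ have the same Wronskian $W$ with respect to $\la$.

\begin{lem}\label{lem:pade}
\begin{enumerate}
\item[(a)] $\sum_i\la_i=\tau_m'/\tau_m$, where the prime denotes $\partial_z$.
\item[(b)] $f_0=O(\la^{2m+1})$ at the origin, and $W=\la^{2m}S(\la)$, where $S\ne0$ is a polynomial of degree at most $2n$. The three functions $\Psi_j=f_j/\sqrt W$ solve one equation $\Psi_{\la\la}=m^2R_m\Psi$. Here $R_m$ is rational, of degree bounded in terms of $n$.
\item[(c)] Let $B=(\sum_i|z-z_i|^{-2})^{1/2}$, where the $z_i$ are the roots of $\tau_m$ in $z$. Then $|\sum_i\la_i^{2l}|\le C_lB^{2l}$, with $C_l$ depending only on $l\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Expand the determinant along its last column.

(b) The odd part of $e^\theta$ is $\sum h_{2i+1}\la^{2i+1}$, and its first $m$ terms contribute nothing to the determinant. This gives the order of $f_0$. The exponentials cancel in $W=\Wr_\la(f_+,f_-)$ and in $W_1=\Wr_\la(f_+',f_-')$. Hence these are polynomials of degrees at most $2m+2n$ and $2m+6n$, divisible by $\la^{2m}$ and $\la^{2m-1}$ respectively. Also $W\ne0$, since $f_-/f_+$ is transcendental. Finally,
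\[
m^2R_m=\tfrac14(W'/W)^2-\tfrac12(W'/W)'-W_1/W.
\]

(c) The span of $h_1,h_3,\dots,h_{2m-1}$ is invariant under $\partial_z^2$. Therefore $\psi$ is a Darboux transform of $e^\theta$, and $\psi_{zz}+U\psi=\la^2\psi$ with $U=2(\ln\tau_m)''$ \cite{AM}. The product $\psi(\la)\psi(-\la)$ is then annihilated by $\partial_z^3+4(U-\la^2)\partial_z+2U'$, which is the Lenard recursion. By counting degrees, the non-leading coefficients of $p$ vanish at $z=\infty$. This fixes the integration constants:
\[
\prod_i(1-\la_i^2/\la^2)=2\sum_{l\ge0}\mathcal L_l[U]\,(2\la)^{-2l}.
\]
The polynomial $\mathcal L_l$ is homogeneous of weight $2l$ when $U^{(i)}$ has weight $i+2$, and $|U^{(i)}|\le2(i+1)!\,B^{i+2}$. Newton's identities finish the proof.
\end{proof}

\begin{exmp}
For $m=1$ we have $p=\la-1/z$. For $m=2$ we have $p=\la^2-3z(z\la-1)/(z^3+4t_1)$.
\end{exmp}

\section{Boutroux curves}\label{sec:curves}

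The Pad\'e approximants of the exponential function divide the plane into three regions, and in each region one of the $f_j$ is much smaller than the other two \cite{SV}. In this section we construct such a partition for every $\theta\in\mathcal P$.

\subsection{A free boundary problem}

\begin{defn}
A \textit{$\theta$-triple} $v=(v_+,v_-,v_0)$ consists of non-negative continuous functions on $\C\setminus\{0\}$, at most one of which is non-zero at any point, such that
\begin{itemize}
\item the functions $b_j=|v|-2v_j$, where $|v|=v_++v_-+v_0$, are subharmonic;
\item $v_0+\ln|\la|$ is bounded near $0$;
\item $v_0\to0$ and $v_+-v_--\Re\theta\to0$ as $\la\to\infty$.
\end{itemize}
\end{defn}

Where $v_j>0$, both $v_j$ and $-v_j$ are subharmonic, so $v_j$ is harmonic there.

\begin{lem}\label{lem:dist}
If $v$ is a $\theta$-triple and $\tilde v$ is a $\tilde\theta$-triple, then $d=\sum_j|v_j-\tilde v_j|$ extends to a subharmonic function on $\C$.
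\end{lem}

\begin{proof}
It suffices to check the sub-mean inequality at a point where $d>0$. We may assume that $v_j=|v|\ge|\tilde v|$ there. Nearby, $v_j$ is harmonic and $d\ge v_j+\tilde b_j$, with equality at the point itself. The singularity at $0$ is removable because $d$ is bounded there.
\end{proof}

\begin{thm}\label{thm:triple}
Every $\theta\in\mathcal P$ has exactly one $\theta$-triple. Let $\theta_m\to\theta$ and $\tau_m[m\theta_m]\ne0$ along some sequence $m\to\infty$, and let the $f_j$ be constructed from $m\theta_m$. Then $m^{-1}\ln|f_i/f_j|\to b_i-b_j$ in $L^1_{\rm loc}(\C)$.
\end{thm}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:dist}, since $d\to0$ at infinity. Sequences $\theta_m$ as in the statement exist: perturb the coefficient of $\la$. So it is enough to show that every such sequence has a subsequence converging to a $\theta$-triple, and we pass to subsequences freely.

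We use two standard facts \cite[\S3.2]{Hor}. A sequence of subharmonic functions which is locally uniformly bounded above either tends to $-\infty$ or has a subsequence converging in $L^1_{\rm loc}$. Convergence of subharmonic functions in $L^1_{\rm loc}$ implies the same convergence of their gradients.

\medskip\noindent\textbf{1. Compactness.}
Let $K=\prod\max(1,|\la_i|)$. The function $m^{-1}\ln|p/K|$ is at most $\ln(1+|\la|)$ and has mean zero on the unit circle. Hence it converges to a subharmonic function $P$, and $m^{-1}\ln|f_\mp/K|$ converges to
\[
a_\mp(\la)=\pm\Re\theta(\la)+P(\pm\la).
\]
The means of $|P|$ over large circles grow at most logarithmically, so $a_+-a_-$ is not constant. Since $\sum f_j=0$, it follows that $m^{-1}\ln|f_0/K|$ does not tend to $-\infty$. Let $a_0$ be its limit. The relation $\sum f_j=0$ also shows that $\max_j a_j$ is attained at least twice almost everywhere. By the Schwarz lemma, $a_0\le2\ln|\la|+O(1)$ near $0$.

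\medskip\noindent\textbf{2. The differential equation.}
Put $Y_j=f_j'/(mf_j)$, so that $Y_j\to2\partial a_j$ in $L^1_{\rm loc}$. Locally, $Y_j$ is a uniformly bounded holomorphic function plus $O(m)$ terms $m^{-1}(\la-\zeta_i)^{-1}$. Since
\[
\Big(m^{-2}\sum|\la-\zeta_i|^{-2}\Big)^{3/4}\le m^{-3/2}\sum|\la-\zeta_i|^{-3/2}\longrightarrow0\quad\text{in }L^1_{\rm loc},
\]
we have $Y_j'/m\to0$ in measure. Now $R_m=Y^2+Y'/m$ with $Y=Y_j-1/\la-S'/(2mS)$, and $R_m$ has bounded degree. Hence $R_m$ converges, locally uniformly outside a finite set, to a rational function $R$ such that
\begin{equation}\label{R}
(2\partial a_j-1/\la)^2=R\quad\text{a.e.},\qquad j=+,-,0.
\end{equation}
Here $R\ne0$, because $a_+-a_-$ is not constant.

\medskip\noindent\textbf{3. The Wronskian.}
As $\deg S\le2n$, the function $m^{-1}\ln|S/K^2|$ tends in measure to a constant $2\gamma\in[-\infty,\infty]$. The identity
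\begin{equation}\label{W}
\la^{2m}S=\pm m\,f_if_j\,(Y_i-Y_j),\qquad i\ne j,
\end{equation}
gives $a_i+a_j\ge2\ln|\la|+2\gamma$ almost everywhere, with equality where $\partial a_i\ne\partial a_j$. For the pair $+,-$ the latter set has positive measure, so $\gamma$ is finite. Put
\[
b_j=a_j-\ln|\la|-\gamma,\qquad e=\max_jb_j+\min_jb_j=\min_{i\ne j}(b_i+b_j)\ge0.
\]

We claim that $e=0$. Take a point which is neither $0$ nor a zero or pole of $R$, and put $\sigma=\Re\int\sqrt R\,d\la$ near it. By \eqref{R}, each $b_j$ is locally a function of $\sigma$ alone, with slopes $\pm1$. It is convex, since it is subharmonic.

If the three values $b_j$ at the point are not all equal, then $e$ is locally the sum of two of the $b_j$, so it is convex in $\sigma$. If they are all equal, the slopes of $e$ in the two directions away from the point belong to $\{-2,0,2\}$. A slope $-2$ means that all $b_j$ decrease in that direction. Then they all increase in the opposite direction, where $e$ has slope $2$. So $e$ is convex in this case too.

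Thus $e$ is subharmonic outside a finite set. It is bounded, because $b_0+b_+$ is bounded above near $0$ and $b_++b_-$ is bounded above elsewhere. Hence $e$ is constant. It vanishes on a set of positive measure, which proves the claim.

\medskip\noindent\textbf{4. The triple.}
On $\C\setminus\{0\}$ the $b_j$ are locally bounded, since $b_i+b_j\ge0$. Their gradients are therefore in $L^2_{\rm loc}$, and $R$ has at most simple poles there. By \eqref{R} the gradients are then in $L^3_{\rm loc}$, so the $b_j$ are continuous.

At every point the $b_j$ are a permutation of $(-t,t,t)$ for some $t\ge0$. Define $v_j$ as half the sum of the two $b_i$ with $i\ne j$. Then at most one $v_j$ is non-zero, and $b_j=|v|-2v_j$. Near $0$ we have $b_0\le\ln|\la|+O(1)$ and $b_+\le-\ln|\la|+O(1)$. Hence $v_0=-b_0=b_+=-\ln|\la|+O(1)$ there.

Near infinity, $\tilde P=P-\ln|\la|-\gamma$ is bounded above and $\tilde P(\la)+\tilde P(-\la)=2v_0\ge0$. So $\tilde P$ and $v_0$ are bounded and extend subharmonically to $\infty$. As $v_+-v_-=\Re\theta+O(1)$, the function $v_0$ vanishes far out in a sector. The sub-mean inequality at $\infty$ now forces $\limsup v_0=0$. The functions $\tilde P$ and $v_0$ have equal circle means, so $\limsup\tilde P=0$ as well. Since $\tilde P(\la)\ge-\tilde P(-\la)$, we get $\tilde P\to0$. This is the required condition at infinity.
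\end{proof}

\subsection{The curve and the phases}

We call $\Omega_\pm=\{v_\pm>0\}$ and $\Omega_0=\{v_0>0\}\cup\{0\}$ \textit{the phases}, and put $\Gamma=\{|v|=0\}$. The map $\la\mapsto-\la$ preserves $v_0$ and interchanges $v_+$ and $v_-$.

\begin{lem}\label{lem:str}
\begin{enumerate}
\item[(a)] $R=N(\la^2)/\la^2$, where $N$ is a polynomial with $N(0)=1$ and $\deg N=\deg\theta$. Near infinity $v_0=0$ and $v_+-v_-=\Re\varphi$, where
\[
\varphi'^2=R,\qquad\varphi=\theta-\eta/\la+O(\la^{-3})
\]
for a constant $\eta=\eta(\theta)$.
\item[(b)] Near a point of $\Gamma$ where $R$ has order $\ell$, the set $\Gamma$ consists of $\ell+2$ arcs. Adjacent sectors between these arcs lie in different phases.
\item[(c)] The periods of $\sqrt R\,d\la$ are imaginary, and $|v|=|\Re\int_{\la_0}^\la\sqrt R\,d\la|$ for any $\la_0\in\Gamma$.
\item[(d)] The phase $\Omega_0$ is bounded and connected, and all components of $\Omega_\pm$ are unbounded. At a point of $\Gamma$ at most one sector lies in $\Omega_0$.
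\item[(e)] All three phases meet at every zero of $R$ on $\partial\Omega_0$. Near any other zero, two of the $b_j$ are harmonic and opposite, and the zero has even order.
\end{enumerate}
\end{lem}

\begin{proof}
(b) We know that $\ell\ge-1$. The level set $\Re\int_{\la_0}^\la\sqrt R\,d\la=0$ cuts a neighbourhood of $\la_0\in\Gamma$ into $\ell+2$ sectors. Put $\sigma=|\Re\int_{\la_0}^\la\sqrt R\,d\la|$. In each sector $b_j$ is a convex function of $\sigma$ with slopes $\pm1$, so $b_j=\pm\sigma$ close to $\la_0$. The minus sign occurs for exactly one $j$, which is the phase of the sector. Subharmonicity excludes $b_j=-\sigma$ on both sides of an arc. In particular, $\ell\ne-1$.

(c) By (b), the continuation of $v_j$ across an arc of $\Gamma$ is $-v_i$, where $i$ is the adjacent phase. Thus $\Re(\sqrt R\,d\la)$ has the single-valued primitive $\pm|v|$ on the Riemann surface of $\sqrt R$.

(a) By (b) and harmonicity in the phases, the even function $R$ has no finite poles except $0$. At the origin $R\sim\la^{-2}$. In a sector where $\pm\Re\theta\ge\mathrm{const}\,|\la|^{\deg\theta}$, the function $v_\pm\mp\Re\theta$ is harmonic far out and tends to zero. Hence $\sqrt R=\theta'+o(1/\la)$ along a ray, and so $\sqrt R=\theta'+O(\la^{-2})$ near infinity. Let $\varphi$ be the odd primitive of $\sqrt R$. Near infinity the set $\Re\varphi\ne0$ is a union of $2\deg\theta$ curvilinear sectors. In each of them $v_\pm=\pm\Re\varphi$ on an open subset, and hence everywhere by harmonic continuation.

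(d) The first sentence follows from (a) and the maximum principle. Suppose that two sectors at $\la_0$ lie in $\Omega_0$. A Jordan curve in $\Omega_0\cup\{\la_0\}$ through both of them would enclose a component of $\Omega_+$ or $\Omega_-$, which is impossible.

(e) At a zero on $\partial\Omega_0$ there are at least three sectors, so (b) and (d) give the first claim. Inside $\Omega_0$ we have $b_0=-b_+$, and outside $\overline{\Omega}_0$ we have $b_-=-b_+$. In both cases $b_+$ is harmonic and $R=(2\partial b_+)^2$ is a square.
\end{proof}

This defines the polynomial $N$ of the Introduction.

\begin{defn}
We call $\theta$ \textit{regular} if exactly one root $\xi$ of $N$, counted with multiplicity, satisfies $\pm\sqrt\xi\in\partial\Omega_0$.
\end{defn}

By Lemma \ref{lem:str}(e), every root of odd multiplicity has this property. So there is always at least one such root, and a regular $\theta$ has genus zero.

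\begin{lem}\label{lem:cont}
The polynomial $N$, the number $\eta$ and the triple $v$ depend continuously on $\theta\in\mathcal P$, the triple locally uniformly on $\C\setminus\{0\}$. The set of regular $\theta$ and the set where $g\ge1$ are open.
\end{lem}

\begin{proof}
Let $\theta^i\to\theta$. Apply Theorem \ref{thm:triple} to each $\theta^i$, and then to a diagonal sequence. This shows that the differences of the $b_j$ converge in $L^1_{\rm loc}$. So do the functions $v_j=\frac12\max_l(b_l-b_j)$, the $b_j$ and their gradients. Hence $N$ converges. The gradients are then locally bounded, so $v$ converges locally uniformly. A perturbation of a root of odd multiplicity produces at least one such root, so the set $g\ge1$ is open.

Next, $\partial\Omega_0[\theta^i]$ eventually lies in any given neighbourhood of $\partial\Omega_0[\theta]$. Indeed, compact subsets of $\Omega_0[\theta]$ eventually lie in $\Omega_0[\theta^i]$, by uniform convergence and Lemma \ref{lem:str}(d). For the other inclusion, let $L$ be the boundary of a small neighbourhood of $\overline\Omega_0[\theta]$, chosen to avoid the zeros of $R$. Near a point of $L$, the functions $b_\pm[\theta^i]$ are convex in their coordinate $\sigma$, have slopes $\pm1$, and converge to linear functions with opposite slopes. On a smaller neighbourhood they are therefore eventually linear with opposite slopes. Then $v_0[\theta^i]$ is constant there, hence zero. So the connected set $\Omega_0[\theta^i]$ does not cross $L$.

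This proves that regularity is an open condition. It also shows that the expansions of $\varphi$ hold outside a common disc, so $\eta$ is continuous.
\end{proof}

\begin{exmp}\label{ex:lin}
For $\theta=\la$ we have $N=1+\xi$, and $\Omega_0$ is the eye-shaped domain of \cite{SV}. This $\theta$ is regular. Regularity is invariant under rescaling of $\la$, and $\theta_{x,s}(\la/x)\to\la$ as $x\to\infty$. Hence $\theta_{x,s}$ is regular for large $x$, and $\Delta_s$ is compact.
\end{exmp}

\section{Logarithmic derivatives of $\tau$-functions}\label{sec:log}

By Lemma \ref{lem:pade}(a), $\tau_m'/\tau_m$ is the sum of the roots of $p$. Theorem \ref{thm:triple} does not control this sum, because a single root may be very large. In this section we show that at most $n$ roots are large, and we estimate them.

\begin{thm}\label{thm:log}
Let $\theta_m\to\theta\in\mathcal P$, and evaluate $\tau_m$ and $B$ at $m\theta_m$.
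\begin{enumerate}
\item[(a)] If $\tau_m\ne0$, then $|\tau_m'/(m\tau_m)-\eta(\theta)|\le CB/m+o(1)$, where $C$ depends only on $n$.
\item[(b)] If $\theta$ is regular, then $\tau_m\ne0$ for large $m$, and $\tau_m'/(m\tau_m)\to\eta(\theta)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume first that $\tau_m\ne0$. It suffices to argue along a subsequence as in the proof of Theorem \ref{thm:triple}. Let $E$ be a finite set which contains $0$, the zeros of $R$ and the limits of the roots of $S$, and outside which $R_m\to R$ locally uniformly.

\begin{lem}\label{lem:LG}
If $b_j$ is harmonic near $\la_0\notin E$, then $Y_j\to2\partial b_j+1/\la$ uniformly near $\la_0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:LG}]
We use the Liouville--Green theorem \cite[Ch.~6, \S11]{Olv}. In a small fixed disc about $\la_0$, the equation $\Psi''=m^2R_m\Psi$ has two solutions $R_m^{-1/4}\exp(\pm m\int_{\la_0}^\la\sqrt{R_m})\,(1+O(1/m))$. Let $c_\pm$ be the coefficients of $\Psi_j$ in this basis, and let $m^{-1}\ln|c_\pm|\to\gamma_\pm$ along a subsequence. Then $b_j=\max(\gamma_++\sigma,\gamma_--\sigma)$ with $\sigma=\Re\int_{\la_0}^\la\sqrt R$. As $b_j$ is harmonic, one term is strictly larger throughout the disc. So $f_j$ eventually has no zeros near $\la_0$. The functions $m^{-1}\ln|f_j/K|$ are then harmonic there and converge together with their derivatives.
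\end{proof}

Take a circle $|\la|=\rho$ which encloses $E$ and $\overline\Omega_0$. On it $Y_\mp\to\pm\varphi'+1/\la$ uniformly, and $\varphi'$ has winding number $\deg\theta-1$. Let $\nu$ be the number of roots of $p$ outside the circle, and $\nu_S$ the number of roots of $S$ inside. The argument principle for \eqref{W} gives $2m+\nu_S=2(m-\nu)+\deg\theta-1$, that is,
\begin{equation}\label{count}
2\nu+\nu_S=\deg\theta-1\le2n.
\end{equation}
The inner roots satisfy
\[
\frac1m\sum_{|\la_i|<\rho}\la_i=\frac1{2\pi i}\oint\la Y_-\,d\la\longrightarrow\eta(\theta).
\]
By Lemma \ref{lem:pade}(c), the outer roots satisfy $|\sum\la_i^{2l}|\le C(B^2+m\rho^2)^l$ for $1\le l\le n$. There are at most $n$ of them, so Newton's identities bound each by $C(B+\rho\sqrt m)$. This proves (a).

Now let $\theta$ be regular. The zeros of $R$ off $\partial\Omega_0$ have even orders $2\ell_i$, with $\sum\ell_i=\deg\theta-1$. Near such a zero take the pair of indices given by Lemma \ref{lem:str}(e). On a small circle around the zero, the corresponding difference of the $Y_j$ tends uniformly to $\pm2\sqrt R$. By \eqref{W} and the argument principle, $S$ has at least $\ell_i$ roots inside this circle. Hence $\nu_S\ge\deg\theta-1$, and \eqref{count} gives $\nu=0$. So $\tau_m'/(m\tau_m)\to\eta(\theta)$.

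Finally, suppose that $\tau_m[m\theta_m]=0$ for infinitely many $m$. An arbitrarily small change of the coefficient of $\la$ then gives $\tau_m\ne0$ and $|\tau_m'/\tau_m|>m^2$. This contradicts the limit just obtained.
\end{proof}

\section{Distribution of roots and limits of rational solutions}\label{sec:dist}

For $n=1$ the roots fill the region where the curve is elliptic, and the rational solutions converge where it is rational \cite{BM}. In this section we prove the corresponding statements for all $n$. We call $x$ regular if $\theta_{x,s}$ is regular.

\subsection{The genus zero region}

If $g(x)=0$, then $N=(\xi+w^2)M(\xi)^2$ for some $w$ and some polynomial $M$. By Lemma \ref{lem:str}(a), we can take for $M(\la^2)$ the polynomial part of $\theta'(\la)(1+w^2/\la^2)^{-1/2}$ at infinity. As $N(0)=1$, we can fix the sign of $w$ by $wM(0)=-1$. This condition is equation \eqref{alg}. The function $w$ is continuous on the set $g=0$, and
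\begin{equation}\label{phi0}
|v|=|\Re\Phi|,\qquad\Phi=\int_{iw}^\la M(\la^2)\sqrt{\la^2+w^2}\,\frac{d\la}{\la}.
\end{equation}

Along any holomorphic branch $w(x)$ of \eqref{alg} we have
\begin{equation}\label{dx}
(\xi+w^2)\,\partial_xM+ww'M=\xi,\qquad\text{and hence}\qquad\partial_x\Phi=\sqrt{\la^2+w^2}.
\end{equation}
Indeed, the left-hand side of the first identity is a polynomial in $\xi$ which equals $\sqrt{\xi+w^2}\,\partial_x(M\sqrt{\xi+w^2})$. It is $\xi+O(1)$ at infinity, and at $\xi=0$ it equals $w\,(wM(0))'=0$.

\begin{lem}\label{lem:reg}
The set of regular $x$ is $\C\setminus\Delta_s$. On this set $w$ is holomorphic and $\eta'=-w^2/2$.
\end{lem}

\begin{proof}
The regular points form an open set on which $g=0$, so they lie outside $\Delta_s$.

Conversely, let $g=0$ near $x_0$. Equation \eqref{alg} expresses $x$ as a rational function of $w$. The function $w(x)$ is a continuous local inverse of it, so it is holomorphic. By \eqref{dx}, $M(-w^2)\ne0$ and $\eta'=-w^2/2$.

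Let $\la_0\in\Gamma$ be a zero of $M(\la^2)$. Then $\partial_x\Phi\ne0$ at $(x_0,\la_0)$. In a suitable neighbourhood of this point of $\C^2$, the set $\Re\Phi\ne0$ therefore has two components. By Lemma \ref{lem:cont} the phase is constant on each of them. So only two phases meet at $\la_0$, and $\la_0\notin\partial\Omega_0$ by Lemma \ref{lem:str}(e). Thus $x_0$ is regular.
\end{proof}

\begin{rem}
The condition $g(x)=0$ can be tested with elementary functions. It holds if and only if, for some root $w$ of \eqref{alg}, the component of $\{\Re\Phi\ne0\}$ around $0$ is a bounded Jordan domain with $\pm iw$ on its boundary. Necessity follows from Lemma \ref{lem:str}. Conversely, $v_0=|\Re\Phi|$ inside this domain and $v_\pm=\max(\pm\Re\Phi,0)$ outside it, with the branch $\Phi\sim\theta$, define a $\theta$-triple.
\end{rem}

\subsection{The limiting density}

\begin{proof}[Proof of Theorem \ref{thm:roots}]
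\textbf{1. Location of the roots.}
By Lemma \ref{lem:reg} and Theorem \ref{thm:log}(b), roots $x_m$ of $T_m$ cannot accumulate at a point outside $\Delta_s$. Nor can they tend to infinity, because then $\theta_{x_m,s(m)}(\la/x_m)$ tends to the regular polynomial $\la$. So all roots eventually lie in any given neighbourhood of $\Delta_s$.

\medskip\noindent\textbf{2. Weak convergence.}
Let $x_i$ be the roots of $T_m$. Since $z=mx$, we have
\[
(B/m)^{3/2}\le m^{-3}\sum_i|x-x_i|^{-3/2},
\]
and the integral of the right-hand side over a compact set is $O(1/m)$. The error $o(1)$ in Theorem \ref{thm:log}(a) is locally uniform in $x$, because the sequence $\theta_m$ there is arbitrary and $\eta$ is continuous. Hence the Cauchy transforms $T_m'/(d_mT_m)$ tend to $2\eta$ in $L^1_{\rm loc}$. Together with Step 1, this shows that the root counting measures converge weakly to the probability measure
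\begin{equation}\label{mu}
\mu=\frac2\pi\,\frac{\partial\eta}{\partial\bar x}.
\end{equation}

\medskip\noindent\textbf{3. Lipschitz continuity.}
Fix $x_0$. By the proof of Lemma \ref{lem:cont}, there is $\rho$ such that $\overline\Omega_0\subset\{|\la|<\rho\}$ for all $x$ near $x_0$. Let $d$ be the function of Lemma \ref{lem:dist} for two such points $x+\delta$ and $x$, and let $A=\max_{|\la|=\rho}d$.

For $|\la|\ge\rho$ we have $d=|\Re(\delta\la)+\chi|$, where $\chi$ is harmonic and vanishes at infinity. On $|\la|=\rho$ we have $|\chi|\le A+\rho|\delta|$. By Harnack's inequality, half of this bound holds on $|\la|=3\rho$. The maximum principle for $d$ gives
\[
A\le3\rho|\delta|+\tfrac12(A+\rho|\delta|),\qquad\text{so}\qquad A\le7\rho|\delta|.
\]
Therefore the Laurent coefficients of $\varphi$ are locally Lipschitz in $x$, and so are $\eta$ and $N_x$. In particular, $\mu$ has a bounded density, and \eqref{mu} holds pointwise almost everywhere.

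\medskip\noindent\textbf{4. Variation of the curve.}
Partition the $x$-plane according to the number of distinct roots of $N_x$. Almost every $x$ is a point of differentiability of $N_x$ and a density point of its part. Fix such an $x$ and $\delta\in\{1,i\}$, and denote the derivative in the direction $\delta$ by a dot.

There are points $x+\varepsilon\delta+o(\varepsilon)$ in the same part with $\varepsilon\to0$. At these points a root of $N_x$ of multiplicity $\ell$ keeps its multiplicity. It moves by $O(\varepsilon)$, being a simple root of $N^{(\ell-1)}$. Hence $\dot N$ vanishes at this root to order at least $\ell-1$. Also $\dot N(0)=0$. It follows that
\[
\omega_\delta=\frac{\dot N\,d\xi}{4\xi\sqrt N}
\]
is holomorphic on the curve $\mathcal C:\ Y^2=D_x(\xi)$, except at infinity. In the local coordinate $\zeta=1/\la$ there, $\omega_\delta=d(\delta/\zeta-\dot\eta\,\zeta+\dots)$.

The form $\omega_\delta$ is the derivative of $\sqrt N\,d\xi/(2\xi)=\sqrt R\,d\la$. Every loop in the $\xi$-plane, traversed twice, lifts to the $\la$-plane. So the periods of $\omega_\delta$ are imaginary by Lemma \ref{lem:str}(c), and $\Re\omega_\delta=d\Xi_\delta$ with a single-valued function $\Xi_\delta$.

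\medskip\noindent\textbf{5. The density.}
The form $\omega=(\omega_1+i\omega_i)/2$ is holomorphic on $\mathcal C$ and equals $-(\partial\eta/\partial\bar x)\,d\zeta$ at infinity. If $g=0$, it vanishes, and so does the density.

Let $g\ge1$. The function $\Xi=(\Xi_1-i\Xi_i)/2$ equals $1/(2\zeta)+O(1)$ at infinity, and the $(0,1)$-part of $d\Xi$ is $\bar\omega/2$. For a holomorphic form $\varpi=a(\zeta)\,d\zeta$, Stokes' theorem gives $\int_{\mathcal C}\varpi\wedge d\Xi=\pi i\,a(0)$. Therefore
\[
\langle\varpi,\omega\rangle:=\frac i2\int_{\mathcal C}\varpi\wedge\bar\omega=-\pi a(0).
\]
Thus $-\omega/\pi$ is the reproducing kernel at infinity, and
\[
\frac1\pi\frac{\partial\eta}{\partial\bar x}=\max_{\varpi\ne0}\frac{|a(0)|^2}{\langle\varpi,\varpi\rangle}.
\]
For $\varpi=Q\,d\xi/Y$ with $Q$ monic of degree $g-1$, we have $|a(0)|=2$ and $\langle\varpi,\varpi\rangle=2\int|Q|^2|D_x|^{-1}dA$. The maximum is $2/I(x)$, and \eqref{dens} follows.

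The density is positive almost everywhere on the open set $g\ge1$, so $\operatorname{supp}\mu=\Delta_s$. Every point of $\Delta_s$ is therefore a limit of roots. With Step 1, this gives convergence in the Hausdorff metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sol}]
By \eqref{wm}, the poles of $w_m^{(n)}$ are exactly the roots of $\tau_{m-1}\tau_m$. The first claim thus follows from Theorem \ref{thm:roots}.

Apply Theorem \ref{thm:log}(b) to $\tau_m$ and $\tau_{m-1}$, and differentiate in $x$. By \eqref{wm} and Lemma \ref{lem:reg}, $(m^{-1/q}w_m^{(n)})^2\to-2\eta'=w^2$ locally uniformly outside $\Delta_s$. So the functions $m^{-1/q}w_m^{(n)}$ form a normal family there. In the rescaled equation \eqref{hier} every derivative carries a factor $1/m$, and $\mathcal L_l[U]=\frac12\binom{2l}{l}U^l$ for constant $U$. Hence every limit function solves \eqref{alg}. Only one of $\pm w$ does so.
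\end{proof}

\begin{exmp}
For $n=1$ and $s_1=1$ we have $N_x=\xi(x-4\xi)^2-8\eta\xi+1$. Where its roots are simple, the density is $\big(4\int_\C|N_x|^{-1}dA\big)^{-1}$. For $n=2$, at a point of genus two, it is $4J_{00}/(J_{00}J_{11}-|J_{01}|^2)$, where $J_{ij}=\int_\C\xi^i\bar\xi^j|D_x|^{-1}dA$.
\end{exmp}

\section{The star-shaped region}\label{sec:star}

For $n=1$ the polynomial $M$ has one root, and the boundary of $\Delta$ is reached when the corresponding saddle points meet $\Gamma$. In general there are $n$ roots, and they give the branches of the locus found in \cite{BBB}. In this section we show that only $y_1$ matters. Throughout, $s=(0,\dots,0,1)$.

\subsection{Saddle points}

For any root $w$ of \eqref{alg} put
\[
k=1+xw=(-1)^n\binom{2n}{n}w^q,\qquad c=\frac{2n}{q}(1-k),\qquad y=-\frac{\la^2}{w^2},\qquad r=\sqrt{1-y},
\]
with $\Re r>0$ for $y\notin[1,\infty)$. Then $c$ satisfies the first equation of \eqref{ck}, and the binomial series gives $-wM=1+k\Pi(y)$. With the branch $\sqrt{\la^2+w^2}=-wr$, formula \eqref{phi0} becomes
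\[
\Phi(y)=\frac12\int_1^y(1+k\Pi)\,r\,\frac{dy}{y}.
\]
We keep the name $\Omega_0$ for the image of this phase in the $y$-plane. We call the roots $y_j$ of $1+k\Pi$ \textit{the saddles}.

The definition of the $\kappa_j$ is equivalent to
\begin{equation}\label{ode}
(q-2ny)\Pi-2y(1-y)\Pi'=2ny.
\end{equation}
In particular $\Pi(1)=2n$. So $y=1$ is a saddle only if $k=-1/(2n)$, and then $x$ is a vertex. Differentiation together with \eqref{ode} verifies the main identity of this section:
\begin{equation}\label{key}
q\,\Phi-2y\,\Phi_y=q\,H,\qquad H=c\,r-\artanh r.
\end{equation}

At a simple saddle $y_j\notin[1,\infty)$ we thus have $\Phi(y_j)=H_j:=c\,r_j-\artanh r_j$. By \eqref{dx},
\begin{equation}\label{mono}
\frac{dH_j}{d\ln x}=\frac{q}{2n}\,c\,r_j,\qquad
\frac{\partial}{\partial\ln\rho}\Big(\rho^{-\frac{q}{2n}}\Re H_j\Big)=\frac{q}{2n}\,\rho^{-\frac{q}{2n}}\Re\artanh r_j>0.
\end{equation}

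On $(1,\infty)$ we have $|\Re\Phi|=\frac12|\Im k|\int_1^y\Pi\,|r|\,dy/y$, which vanishes either everywhere or nowhere. If $g(x)=0$ and $w=w(x)$, the bounded set $\Omega_0$ therefore avoids $[1,\infty)$. Consequently
\begin{equation}\label{neg}
\Re\Phi<0\quad\text{on }\Omega_0.
\end{equation}

We call the branch $w\sim-1/x$, that is $c\to2n/q$, \textit{principal}. The only non-zero finite branch points of $c$ are the vertices. So the principal branch continues along every ray with $0<\vartheta\le\pi/q$. It also continues along $\vartheta=0$, $\rho>1$, where $-1/(2n)<k<0$, and $c\to1$ as $\rho\to1$. By Example \ref{ex:lin}, $w(x)$ is principal for large $x$.

\begin{lem}\label{lem:princ}
On the principal branch, for $0<\vartheta\le\pi/q$, we have $\alpha:=\arg k\in[0,\pi)$, $-\pi/q<\arg c\le0$ and $|c|<1$. The saddles are simple and lie outside $[0,\infty)$. On each ray, $\Re H_j$ has exactly one zero $\rho=\rho_j(\vartheta)$ and is positive for larger $\rho$. The function $\rho_j$ is real-analytic, and
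\begin{equation}\label{slope}
(\ln\rho_j)'=\tan\arg(c\,r_j),\qquad|\arg(c\,r_j)|<\pi/2.
\end{equation}
\end{lem}

\begin{proof}
We have $(\rho e^{i\vartheta})^q=-c^q/(2nk)$. For $\vartheta=\pi/q$ this gives $0<k<1$ and $0<c<1$. For $\vartheta<\pi/q$ the number $k$ is not real. Put $\delta=-\arg c$. Continuing from infinity, we find $0<\alpha<\pi$ and $0<q\delta=\pi-q\vartheta-\alpha<A$, where $A=\pi-\alpha$. The law of sines in the triangle $0,1,k$ gives
\[
|1-k|=\frac{\sin A}{\sin(A-\delta)}<\frac{A}{A-\delta}<\frac{q}{2n},
\]
so $|c|<1$.

By \eqref{ode}, a multiple saddle must equal $1/c$. The coefficients of $\Pi'$ are positive and strictly increasing, so its roots lie in $|y|<1$ by the Enestr\"om--Kakeya theorem. Hence the saddles are simple whenever $|c|\le1$. They are not positive, since $k$ is not negative.

As $\rho\to0$, we have $c\to0$ and $k\to1$, so $\Re H_j$ has a negative limit. As $\rho\to\infty$, we have $y_j\to\infty$ and $n\arg y_j\to q\vartheta$ modulo $2\pi$, so $\Re H_j\to+\infty$. The remaining claims follow from \eqref{mono}, because $\Re(c\,r_j)=\Re\artanh r_j>0$ at a zero of $\Re H_j$.
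\end{proof}

We call a saddle \textit{active} if $\Re H_j=0$. Put $\beta=\arg y\in(0,2\pi)$. Along a ray $\beta=\mathrm{const}$, identity \eqref{key} and the leading term of $\Phi$ give
\begin{equation}\label{ray}
\frac{\partial}{\partial|y|}\frac{\Re\Phi}{|y|^{q/2}}=-\frac q2\,\frac{\Re H}{|y|^{q/2+1}},\qquad
\lim_{|y|\to\infty}\frac{\Re\Phi}{|y|^{q/2}}=L(\beta):=\frac{|k|\kappa_n}{q}\sin\Big(\alpha+\frac{q\beta}{2}\Big).
\end{equation}

\begin{lem}\label{lem:active}
In the situation of Lemma \ref{lem:princ}, let $y_j$ be active, with argument $\beta_j$. Then $\Re\Phi<0$ on the ray through $y_j$, except at $y_j$ itself. Moreover,
\[
(2\iota-1)\pi<\alpha+q\beta_j/2<2\iota\pi
\]
for an integer $\iota\ge1$, which we call the index of $y_j$. The index is constant along the curve $\rho=\rho_j(\vartheta)$. Different saddles which are active at the same $x$ have different indices.
\end{lem}

\begin{proof}
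By Lemma \ref{lem:H}(a) of the Appendix, $y_j$ is the only zero of $\Re H$ on its ray, and the sign changes there from minus to plus. By \eqref{ray}, $|y|^{-q/2}\Re\Phi$ has its strict maximum $0$ at $y_j$, and $L(\beta_j)<0$. This defines the index, which is constant by continuity.

Suppose that two active saddles have the same index. They lie on different rays. In the angle between these rays, $\Re\Phi$ is harmonic, is non-positive on the sides, and tends to $-\infty$ at $0$ and at $\infty$. So it is negative inside. By Hopf's lemma its gradient at $y_j$ is non-zero, a contradiction.
\end{proof}

\subsection{The boundary}

\begin{proof}[Proof of Theorem \ref{thm:star}]
For vanishing times the root sets are invariant under complex conjugation and under rotation by $2\pi/q$. By Theorem \ref{thm:roots} so is $\Delta$, and we may assume $0\le\vartheta\le\pi/q$. For $\vartheta>0$ put $\hat\rho=\max_j\rho_j$.

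\medskip\noindent\textbf{1. The exterior.}
Move inwards from infinity along a ray with $\vartheta>0$. At the first non-regular point we still have $g=0$ and $w(x)$ is principal, by continuity. Some saddle then lies on $\partial\Omega_0$, so it is active. Hence all points with $\rho>\hat\rho$ are regular. At $\rho=\hat\rho$ we have $g=0$, and by Lemma \ref{lem:active} an active saddle lies on $\partial\Omega_0$. This point is not regular.

Now let $\vartheta=0$. At $\rho=1$ we have $c=1$ and $\Pi(y_j)=2n=\Pi(1)$, so $|y_j|\ge1$. For $j\ne1$, formula \eqref{G} of the Appendix gives $\Re H_j>0$. By \eqref{mono} this persists for $\rho>1$. For such $\rho$ the saddle $y_1$ lies on $(1,\infty)\subset\Gamma$, and $\Omega_0$ is symmetric in the real axis. If $y_1$ were on $\partial\Omega_0$, two sectors at $y_1$ would lie in $\Omega_0$, contrary to Lemma \ref{lem:str}(d). So the points with $\rho>1$ are regular. The vertex $x_*$ is not regular, since there $N$ has a triple root.

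\medskip\noindent\textbf{2. The interior.}
Suppose that a point with $\vartheta>0$ and $\rho<\hat\rho(\vartheta)$ is regular. Its branch $w(x)$ need not be principal. Multiple saddles occur, on any branch, for only finitely many $x$. As the regular set is open, we may assume that $\vartheta<\pi/q$, that $\rho>0$, and that the ray avoids these values of $x$.

Move outwards to the first non-regular point $x'$, which exists by Step 1. At $x'$ we have $g=0$, the number $k$ is not real, and a simple saddle $y_j\notin[1,\infty)$ lies on $\partial\Omega_0$. Consider the two sectors at $y_j$ where $\Re\Phi<0$. By \eqref{neg} and Lemma \ref{lem:str}(d), one lies in $\Omega_0$ and the other in a different phase. Fix a point close to $y_j$ in each of them.

Just before $x'$ these two points still lie in different phases, by Lemma \ref{lem:cont}. But there $\Re H_j<0$ by \eqref{mono}. So the points are joined through the saddle by a path on which $|v|=-\Re\Phi>0$, a contradiction.

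By Lemma \ref{lem:reg}, the set $\Delta$ therefore meets each ray with $\vartheta>0$ exactly in the segment $\rho\le\hat\rho(\vartheta)$.

\medskip\noindent\textbf{3. The middle ray.}
Let $n\ge2$, $\vartheta=\pi/q$ and $\rho=\hat\rho$. Since $k$ is real, there is an active saddle $y_a$ with $\beta_a\le\pi$. We claim that its index is $1$.

By \eqref{ray} and Lemma \ref{lem:H}(a),
\[
\sup_{\arg y=\beta}\frac{\Re\Phi}{|y|^{q/2}}=L(\beta)+\frac q2\int_0^\infty\max\big(\Re H(te^{i\beta}),0\big)\,\frac{dt}{t^{q/2+1}}.
\]
This supremum vanishes for $\beta=\beta_a$. If the index exceeded $1$, then $\beta'=\beta_a-4\pi/q$ would be positive. We have $L(\beta')=L(\beta_a)$, and by Lemma \ref{lem:H}(b) the integral is strictly smaller at $\beta'$. So $\Re\Phi<0$ on the whole ray $\beta'$. This contradicts the boundedness of $\Omega_0$.

\medskip\noindent\textbf{4. Comparison of the branches.}
Still let $n\ge2$. Along the curve $\rho=\rho_a(\vartheta)$ the index of $y_a$ remains $1$. Hence $\beta_a<4\pi/q<\pi$ and $\arg r_a<0$. By \eqref{slope}, $\rho_a'<0$ on $(0,\pi/q]$.

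Suppose that $\rho_j(\vartheta)=\rho_a(\vartheta)$ for some $\vartheta$ and some $j\ne a$. By Lemma \ref{lem:active}, $y_j$ has a larger index, so $\beta_j>\beta_a$. Lemma \ref{lem:H}(c) gives $\arg r_j>\arg r_a$. By \eqref{slope}, the function $\ln(\rho_j/\rho_a)$ thus has a positive derivative at each of its zeros. It is non-positive at $\pi/q$, so it is negative on $(0,\pi/q)$. Hence $\hat\rho=\rho_a$. The inequality $\rho_a'(\pi/q)<0$ gives the re-entrant corner.

For $n=1$ there is only one saddle, $y_a=-1/(2k)$. It lies in the upper half-plane for $\vartheta<\pi/q$, so $\hat\rho=\rho_a$ is again strictly decreasing.

\medskip\noindent\textbf{5. The vertex.}
The set $\Delta$ is closed and contains no points with $\vartheta=0$, $\rho>1$. Hence $\hat\rho(0+)\le1$. It contains $x_*$ and is the closure of an open set, so $x_*$ is a limit of points of $\Delta$ with $\vartheta\ne0$. Hence $\hat\rho(0+)=1$, and $[0,x_*]\subset\Delta$.

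Near $x_*$ we have $\Re H_j>0$ for all $j\ne1$, by Step 1 and continuity. Therefore $a=1$.
\end{proof}

\begin{exmp}
For $n=1$ we have $\Pi=2y$, $x_*^3=-27/2$ and $r_1^2=1+1/(2k)$. At $\vartheta=\pi/3$ both $c$ and $r_1$ are real. By \eqref{slope} the six arcs join in pairs without corners, and we recover the triangle of \cite{BM,BB}.

For $n=2$ we have
\[
\Pi=\tfrac43y+\tfrac83y^2,\qquad x_*^5=\tfrac{9375}{128},\qquad y_{1,2}=\tfrac14\big(-1\pm\sqrt{1-6/k}\,\big).
\]
The boundary consists of ten arcs, which are symmetric copies of the arc defined by $y_1$.
\end{exmp}

\appendix
\section{The zero set of $\Re H$}\label{app}

Let $r=\sqrt{1-y}$, $X=\Re r>0$ and $\beta=\arg y\in(0,2\pi)$. Since $G:=\Re\artanh r=\frac12\ln\big|\frac{1+r}{1-r}\big|$, we have
\begin{equation}\label{G}
G=\frac12\artanh\frac{2X}{1+|r|^2}=\frac12\arsinh\frac{2X}{|y|},\qquad\text{so}\qquad\frac{X}{1+|r|^2}<G<\frac{X}{|y|}.
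\end{equation}

\begin{lem}\label{lem:H}
Let $0<\Re c<1$, $\Im c\le0$ and $H=cr-\artanh r$.
\begin{enumerate}
\item[(a)] On each ray $\beta=\mathrm{const}$, the function $\Re H$ is negative near $0$ and has at most one zero, at which it changes sign.
\item[(b)] If $c$ is real and $|y|$ is fixed, then $\max(\Re H,0)$ is non-decreasing in $\beta\in(0,\pi]$, and it is strictly increasing where it is positive.
\item[(c)] If $\Re H$ vanishes at $y$ and $\tilde y$, with $\beta<\tilde\beta$ and $\beta<\pi$, then $\arg r<\arg\tilde r$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Clearly $\Re H\to-\infty$ as $y\to0$. We have $2yH_y=cr+(1-c)/r$. At a zero of $\Re H$ we have $\Re(cr)=G$, and so $\Re(c\bar r)=2X\Re c-G$. By \eqref{G},
\[
|r|^2\,\Re(2yH_y)=(1+|r|^2)G+(1-2\Re c)X>2(1-\Re c)X>0.
\]
Thus the radial derivative of $\Re H$ is positive at every zero.

(b) The function $\Re H=cX-\frac12\arsinh(2X/|y|)$ is convex in $X\ge0$ and vanishes at $X=0$. Moreover, $2X^2=|1-y|+1-\Re y$ is strictly increasing in $\beta$.

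(c) If $\tilde\beta\ge\pi$, then $\arg r<0\le\arg\tilde r$. It remains to consider zeros with $\chi=\arg r\in(-\pi/2,0)$. From $\artanh r=\int_0^1r(1-t^2r^2)^{-1}dt$ we get
\[
F:=\frac GX=\int_0^1f(t^2|r|^2)\,dt,\qquad f(\sigma)=\frac{1-\sigma}{1-2\sigma\cos2\chi+\sigma^2},\qquad|r|\frac{\partial F}{\partial|r|}=f(|r|^2)-F.
\]

We claim that $F<1$ implies $f(|r|^2)<F$. For $|r|\ge1$ this is clear, since $f(|r|^2)\le0$. Let $|r|<1$. The derivative $f'$ has the sign of $\sigma^2-2\sigma+2\cos2\chi-1$, which decreases on $[0,1]$. So the minimum of $f$ on $[0,|r|^2]$ is attained at an endpoint. It is not attained at $0$, because $f(0)=1>F$. This proves the claim.

For fixed $\chi$, the function $F$ goes from $1$ to $0$ as $|r|$ goes from $0$ to $\infty$. By the claim, it takes each value in $(0,1)$ exactly once, with non-zero derivative. The equation $\Re H=0$ reads $F=\Re c-\Im c\,\tan\chi$. Its right-hand side is less than $1$ and non-decreasing in $\chi$. Hence the zeros under consideration form a single smooth arc, parametrized by $\chi$.

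Along this arc $dH$ is imaginary, and
\[
d\beta=\Im\frac{dH}{yH_y},\qquad d\chi=\Im\frac{dH}{rH_r}.
\]
Here $\Re(yH_y)>0$ by (a), and $\Re(rH_r)=X\,(F-f(|r|^2))>0$ by the claim. So $d\beta$ and $d\chi$ have the same sign.
\end{proof}

\begin{thebibliography}{CTV05}

\bibitem[AM78]{AM} M.~Adler, J.~Moser. On a class of polynomials connected with the Korteweg--de Vries equation. \emph{Comm. Math. Phys.} 61 (1978), 1--30.

\bibitem[BB15]{BB} M.~Bertola, T.~Bothner. Zeros of large degree Vorob'ev--Yablonski polynomials via a Hankel determinant identity. \emph{Int. Math. Res. Not.} (2015); arXiv:1401.1408.

\bibitem[BBB16]{BBB} F.~Balogh, M.~Bertola, T.~Bothner. Hankel determinant approach to generalized Vorob'ev--Yablonski polynomials and their roots. \emph{Constr. Approx.} 44 (2016); arXiv:1504.00440.

\bibitem[Ber07]{Ber} M.~Bertola. Boutroux curves with external field: equilibrium measures without a minimization problem. arXiv:0705.3062.

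\bibitem[BM14]{BM} R.~J.~Buckingham, P.~D.~Miller. Large-degree asymptotics of rational Painlev\'e-II functions. I, II. arXiv:1310.2276, arXiv:1406.0826.

\bibitem[Bob20]{Bob} I.~Bobrova. On symmetries of the non-stationary $\PIIn{n}$ hierarchy and their applications. arXiv:2010.10617.

\bibitem[BR02]{BR} T.~Bergkvist, H.~Rullg{\aa}rd. On polynomial eigenfunctions for a class of differential operators. \emph{Math. Res. Lett.} 9 (2002), 153--171.

\bibitem[CM03]{CM} P.~A.~Clarkson, E.~L.~Mansfield. The second Painlev\'e equation, its hierarchy and associated special polynomials. \emph{Nonlinearity} 16 (2003), R1--R26.

\bibitem[CTV05]{CTV} M.~Conti, S.~Terracini, G.~Verzini. A variational problem for the spatial segregation of reaction-diffusion systems. \emph{Indiana Univ. Math. J.} 54 (2005), 779--815.

\bibitem[EO24]{EO} B.~Eynard, S.~Oukassi. Existence of Boutroux curves, $g$-functions and spectral networks from Newton's polygon. arXiv:2411.11608.

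\bibitem[ES92]{ES} A.~E.~Eremenko, M.~L.~Sodin. Distribution of values of meromorphic functions and meromorphic curves from the standpoint of potential theory. \emph{St. Petersburg Math. J.} 3 (1992), 109--136.

\bibitem[GS92]{GS} M.~Gromov, R.~Schoen. Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one. \emph{Publ. Math. IH\'ES} 76 (1992), 165--246.

\bibitem[GW16]{GW} S.~Gupta, M.~Wolf. Quadratic differentials, half-plane structures, and harmonic maps to trees. \emph{Comment. Math. Helv.} 91 (2016), 317--356.

\bibitem[H\"or94]{Hor} L.~H\"ormander. \emph{Notions of Convexity}. Birkh\"auser, 1994.

\bibitem[Olv74]{Olv} F.~W.~J.~Olver. \emph{Asymptotics and Special Functions}. Academic Press, 1974.

\bibitem[SV78]{SV} E.~B.~Saff, R.~S.~Varga. On the zeros and poles of Pad\'e approximants to $e^z$. III. \emph{Numer. Math.} 30 (1978), 241--266.

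\bibitem[WZ26]{WZ} C.~Wu, G.~Zhang. Zeros of the generalized Wronskian--Hermite polynomials. arXiv:2607.29027.

\end{thebibliography}

\end{document}
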